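\documentclass[leqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\En}{\mathrm{Endo}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\lm}{\varprojlim}

\begin{document}

\title[Images of pro-nilpotent algebras]%
{A short proof of Bergman's theorem on images of pro-nilpotent algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G.~M.~Bergman proved that a homomorphic image $B$ of an inverse limit
of nilpotent algebras (not assumed associative) over a commutative
ring $k$ is nilpotent whenever it has finite length as a $k$-module.
His theorem has two further parts, which describe the multiplication
operators of $B$ when $B$ is arbitrary, and when it is Hopfian as a
module.

A short, self-contained proof of all three parts is given.
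The inverse limit is used only once, to show that certain linear
equations can be solved in $B$.
From this fact, the finite-length case follows by a count of lengths,
and the Hopfian case by a single substitution.

The latter argument, together with two examples, also answers one of
Bergman's questions.
\end{abstract}
\maketitle

\section{Definitions and conventions.}\label{S.defs}

We fix a commutative associative unital ring $k$.
Algebras are $k$-modules with a bilinear multiplication, of which
neither associativity nor a unit is required.
An algebra is {\em nilpotent} if there is an $N$ such that every
product of $N$ elements, with any bracketing, vanishes.
Longer products then vanish too, since an innermost pair of factors
can be counted as one.
An algebra is {\em pro-nilpotent} if it is an inverse limit
$\lm A_i$ of nilpotent algebras; thus it consists of the families
$(a_i)\in\prod A_i$ that satisfy $f_{ji}(a_i)=a_j$ for all the
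connecting homomorphisms $f_{ji}:A_i\to A_j$.

For a $k$-module $B$, we write $\En(B)$ for the algebra of
$k$-linear maps $B\to B$, and $B^n$ for the direct sum of $n$ copies
of $B$.
A (nonunital) subalgebra $R\subseteq\En(B)$ is {\em Jacobson radical}
if for each $s\in R$, the map $1-s$ has a two-sided inverse of the
form $1-s'$ with $s'\in R$.
The module $B$ is {\em Hopfian} if its surjective endomorphisms are
all injective.
This is so if $B$ has finite length, since the kernel of such an
endomorphism then has length~$0$.

When $B$ is an algebra, its {\em multiplication algebra}
$M(B)\subseteq\En(B)$ is the $k$-span of all composites of one or more
maps $x\mapsto bx$ and $x\mapsto xb$ $(b\in B)$.

\section{Preview of the proof.}\label{S.preview}

Let $B$ be a homomorphic image of a pro-nilpotent algebra, and consider
an equation such as
\[
x\ =\ c+(ax)b\qquad(a,b,c\in B).
\]
In a nilpotent algebra, an equation of this shape has exactly one
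solution.
Unique solvability passes to inverse limits, and solvability passes to
homomorphic images.
So the equation can be solved in $B$, and the same goes for systems
of such equations (\S\ref{S.solve}).
After this, we can forget where $B$ came from.

If $B$ has finite length, existence of solutions forces uniqueness,
and taking $c=0$ we find that no nonzero $b\in B$ lies in $M(B)\,b$.
Hence the submodule $M(B)\,b$ shrinks each time $b$ is multiplied by
another element, as long as the product stays nonzero.
So long products are zero (\S\ref{S.length}).
This is the principal assertion of Bergman's theorem.

If $B$ is merely Hopfian, we enlarge $M(B)$ to a module of operators
that is maximal subject to all our systems remaining solvable.
Introducing auxiliary unknowns shows that this module is a Jacobson
radical algebra (\S\ref{S.Hopf}).
The three results are assembled in \S\ref{S.main}.
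Some by-products, not needed for the proof, are noted
in~\S\ref{S.chain}.

\section{Earlier work, and sources of the ideas used.}\label{S.lit}

The result we prove is \cite[Theorem~10]{GMB}.
(Numbered references to \cite{GMB} are to the arXiv version.)
The proof given there compares three forms of nilpotence (Lemma~1),
makes $M$ a functor on surjections (Lemma~5), passes to a surjective
inverse system and embeds $\lm M(A_i)$ in $\En(\lm A_i)$ (Lemma~6),
carries a radical subalgebra of that limit over to $B$
(Proposition~7), and applies Nakayama's lemma (Lemma~8).
Bergman also gives a second proof of the finite-length case, in which
the last two steps are replaced by a Nakayama-like argument with
matrices over $M(B)$ (Lemma~17 and Corollary~18).
We know of no other proofs.

The argument below needs no homomorphisms or limits of multiplication
algebras, and no adjustment of the inverse system.
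In the finite-length case it needs neither radicals nor matrices.
It does take two ideas from \cite{GMB}.
Solving an equation separately in each $A_i$ is illustrated, for one
equation in an associative algebra, at the end of \cite[\S2]{GMB};
and the standard device of passing repeatedly to the longer factor of
a product appears in the proof of \cite[Lemma~1]{GMB}.

Much more general systems of equations over nilpotent algebras are
solved by Bahturin and Olshanskii \cite{BO}.
Klyachko, Mikheenko and Olshanskii \cite[Theorems~2 and~3]{KMO} deduce
nilpotence from solvability of equations, for finite groups and for
finitely generated solvable Lie algebras.
Their argument for finite groups, like Bergman's and ours, turns on
surjective maps being injective.
The chain of submodules in Lemma~\ref{L.length} is of a kind familiar
from the theory of perfect rings \cite{HB}.
The auxiliary unknowns in Lemma~\ref{L.Hopf} are an instance of
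Higman's linearization trick \cite{GH}, as used in the theory of
rational closures \cite[Chapter~7]{PMC}.
No result of any of these works is assumed in the proof.

\section{Solving linear systems.}\label{S.solve}

\begin{definition}\label{D.adm}
Let $B$ be a $k$-module, and $S$ a $k$-submodule of $\En(B)$.
A {\em system with coefficients in $S$} is an equation
\begin{equation}\label{d.system}
x\ =\ c+ux\qquad(n>0,\ \ c\in B^n,\ \ u\in\Mat_n(S))
\end{equation}
in an unknown $x\in B^n$.
We call $S$ {\em admissible} if every such system has a solution;
that is, if all the maps $1-u:B^n\to B^n$ are surjective.
\end{definition}

\begin{lemma}\label{L.solve}
If $A$ is a pro-nilpotent algebra and $h:A\to B$ is a surjective
homomorphism, then $M(B)$ is admissible.
\end{lemma}

\begin{proof}
Let $A=\lm A_i$ with each $A_i$ nilpotent.
Given a system~(\ref{d.system}) with coefficients in $M(B)$, write
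out each coordinate of $ux$ as a $k$-linear combination of bracketed
products, each formed from one unknown and at least one constant
from $B$.
Replace all the constants, including the coordinates of $c$, by
preimages under $h$.
This gives a system over $A$; and projecting its constants to $A_i$
gives a system $x=c^{(i)}+u^{(i)}x$ over each $A_i$.

The coordinates of $(u^{(i)})^d\,x$ are linear combinations of products
of more than $d$ elements of $A_i$.
So $u^{(i)}$ is nilpotent, $1-u^{(i)}$ is invertible, and the system
over $A_i$ has a unique solution $x^{(i)}$.
A connecting map $f_{ji}$ takes the constants of the $i$-th system to
those of the $j$-th, so by uniqueness it takes $x^{(i)}$ to $x^{(j)}$.
The $x^{(i)}$ therefore form an element of $A^n$.
This element solves the system over $A$, and its image under $h$ solves
the given one.
\end{proof}

\section{Algebras of finite length.}\label{S.length}

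Here we need only equations in a single unknown.

\begin{lemma}\label{L.length}
Let $B$ be an algebra of finite length $\ell$ as a $k$-module, such
that $1-u$ is surjective for every $u\in M(B)$.
Then every product of $2^\ell$ elements of $B$ is zero.
\end{lemma}

\begin{proof}
Write $M=M(B)$.
Since $B$ is Hopfian, the maps $1-u$ are injective; in other words,
\begin{equation}\label{d.notin}
b\notin Mb\quad\mbox{for all nonzero $b\in B$.}
\end{equation}
If $c$ is a nonzero product $ab$ or $ba$, then $c\in Mb$, so
$Mc\subseteq Mb$; and this inclusion is strict, because $c\notin Mc$.

Now suppose $b_0$ is a nonzero product of $2^\ell$ elements.
Let $b_1$ be the longer of the two subproducts that are multiplied to
form $b_0$ (either one, in case of a tie), let $b_2$ be obtained from
$b_1$ in the same way, and so on.
Each step keeps at least half of the factors, so we can take $\ell$
steps, and all the $b_j$ are nonzero.
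By the preceding paragraph, and~(\ref{d.notin}) for $b_\ell$,
\[
Mb_0\ \subsetneq\ Mb_1\ \subsetneq\ \cdots\ \subsetneq\ Mb_\ell
\ \subsetneq\ B.
\]
This is a chain of $k$-submodules of length $\ell+1$, a contradiction.
\end{proof}

\section{Hopfian modules.}\label{S.Hopf}

The next lemma does not involve a multiplication on $B$.

\begin{lemma}\label{L.Hopf}
If $B$ is a Hopfian $k$-module, then every admissible submodule of
$\En(B)$ lies in a Jacobson radical subalgebra of $\En(B)$.
\end{lemma}

\begin{proof}
A system has only finitely many coefficients, so by Zorn's lemma the
given submodule lies in a maximal admissible submodule $R$.
For $s\in R$ the map $1-s$ is surjective, hence invertible.
We claim that
\begin{equation}\label{d.closed}
(1-s)^{-1}t\in R\quad\mbox{for all $s,t\in R$.}
\end{equation}

Put $w=(1-s)^{-1}t$, and let $s,t,w$ act on $B^n$ coordinatewise.
A system with coefficients in $R+kw$ has the form
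$x=c+ux+\alpha wx$, with $u\in\Mat_n(R)$ and $\alpha\in\Mat_n(k)$.
Consider instead the system in $2n$ unknowns
\[
x\ =\ c+ux+\alpha(tx+sy),\qquad y\ =\ tx+sy.
\]
Its coefficients lie in $R$, so it has a solution $(x,y)$.
The second equation gives $tx+sy=y=wx$, so the first says that $x$
solves the original system.
Thus $R+kw$ is admissible, and maximality gives~(\ref{d.closed}).

For $s\in R$, it follows that $s'=-(1-s)^{-1}s$ lies in $R$; and
$1-s'=(1-s)^{-1}$.
Applying~(\ref{d.closed}) with $s'$ in place of $s$, we get
$(1-s)t\in R$, hence $st\in R$, for all $t\in R$.
So $R$ is a subalgebra, and the elements $s'$ show that it is
Jacobson radical.
\end{proof}

\section{The main theorem.}\label{S.main}

\begin{theorem}[{Bergman \cite[Theorem~10]{GMB}}]\label{T.main}
The following hold for every homomorphic image $B$ of a pro-nilpotent
$k$-algebra.
\vspace{.2em}

\textup{(i)}~ For all $n>0$ and $r\in\Mat_n(M(B))$, the map
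$1+r:B^n\to B^n$ is surjective.
In particular, $1+r$ maps $B$ onto $B$ for each $r\in M(B)$.
\vspace{.2em}

\textup{(ii)}~ If the $k$-module $B$ is Hopfian, then some Jacobson
radical subalgebra of $\En(B)$ contains $M(B)$.
\vspace{.2em}

\textup{(iii)}~ If the $k$-module $B$ has finite length, then the
algebra $B$ is nilpotent.
\end{theorem}

\begin{proof}
Part~(i) is Lemma~\ref{L.solve}, with $u=-r$.
Given this, Lemma~\ref{L.Hopf} yields~(ii), and Lemma~\ref{L.length}
yields~(iii).
\end{proof}

\section{Bergman's chain of conditions, and two counterexamples.}
\label{S.chain}

In \cite[\S9]{GMB}, Bergman lists five conditions on an algebra $B$,
each implying the next.
In our language, they are:
\vspace{.2em}

(a)~ $B$ is nilpotent.

(b)~ $M(B)$ is Jacobson radical.

(c)~ $M(B)$ lies in a Jacobson radical subalgebra of $\En(B)$.

(d)~ $M(B)$ is admissible.

(e)~ $1-u$ is surjective for all $u\in M(B)$.
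\vspace{.2em}

For $B$ of finite length, he shows that (a)--(d) are equivalent
\cite[Corollary~18]{GMB}.
Lemma~\ref{L.length} adds~(e) to that list.
He also asks \cite[Question~22]{GMB} whether (e) implies~(d) in general,
and whether any of the implications
(b)$\implies$(c)$\implies$(d)$\implies$(e) can be reversed when $B$
is Hopfian as a module.
By Lemma~\ref{L.Hopf}, the middle one can.
The following examples show that the other two cannot, and so settle
the rest of the question.
The second also shows that in Lemma~\ref{L.Hopf}, equations in one
unknown would not have sufficed.

\begin{example}\label{E.chain}
There exist $\mathbb{Z}$-algebras, Hopfian as $\mathbb{Z}$-modules,
which satisfy
\textup{(i)}~condition \textup{(c)} but not~\textup{(b)}, and
\textup{(ii)}~condition \textup{(e)} but not~\textup{(d)}.
\end{example}

\begin{proof}[Construction and proof]
Let $D$ be a finite-dimensional associative division algebra over
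$\mathbb{Q}$, and $L\subseteq D$ a nonunital subring with $1\notin L$.
Give $B=L\oplus D$ the multiplication $(a,p)(b,q)=(0,aq)$.
As a group, $B$ is torsion-free of finite rank, and so, by a comparison
of ranks, Hopfian.
Every $u\in M(B)$ has the form
\begin{equation}\label{d.form}
u(b,q)\ =\ (0,\ \varphi(b)+aq),
\end{equation}
with $\varphi:L\to D$ additive and $a\in L$.
Since $a\neq 1$, the map $1-u$ has the inverse
\begin{equation}\label{d.inverse}
(b,q)\ \longmapsto\ (b,\ (1-a)^{-1}(\varphi(b)+q)).
\end{equation}
So $B$ satisfies~(e).

(i): Take $D=\mathbb{Q}$ and $L=2\mathbb{Z}$.
If we allow $a$ in~(\ref{d.form}) to be any fraction with even
numerator and odd denominator, we get an algebra containing $M(B)$,
which is Jacobson radical by~(\ref{d.inverse}).
So~(c) holds.
But if $u$ is left multiplication by $(4,0)$, then $(1-u)^{-1}$ acts on
$D$ as $-1/3$, while the members of $1+M(B)$ act on $D$ as integers.
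So~(b) fails.

(ii): Take for $D$ the rational quaternions, let $\Lambda$ be the
subring spanned over $\mathbb{Z}$ by $1,i,j,ij$, and put
$L=\Lambda\pi$, where $\pi=1+2i$.
Norms of elements of $L$ are divisible by~$5$, so $1\notin L$.
The ideal $\Lambda\pi\Lambda$ contains $\pi+j\pi j^{-1}=2$, hence
contains $\pi-2i=1$; so $LL=(\Lambda\pi\Lambda)\pi=L$.
Therefore, if $z$ is a column whose four entries form a
$\mathbb{Z}$-basis of $L$, we have $z=vz$ for some $v\in\Mat_4(L)$.
Thus $1-v$ is not injective on the finite-dimensional
$\mathbb{Q}$-vector space $D^4$, and so is not surjective.
Let $u\in\Mat_4(M(B))$ be obtained from $v$ by replacing each entry $a$
with left multiplication by $(a,0)$.
Then $1-u$ acts on $B^4=L^4\oplus D^4$ as $1\oplus(1-v)$, so~(d) fails.
\end{proof}

\end{document}
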